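# EXACT STATISTICS OF THE ELECTRON DENSITY INSIDE LONG QUASI-ONE-DIMENSIONAL DISORDERED CONDUCTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the electron density $\mathcal W(x)$ at depth $x$ in a time-reversal-invariant disordered conductor with $N$ open channels, fed from one end at a fixed energy and described by the Dorokhov-Mello-Pereyra-Kumar (DMPK) model. For a semi-infinite conductor we obtain the exact probability distribution of $\mathcal W(x)$ for every $N$ and every $x$, without assuming equivalent channels. For $N=2$, the mean and variance of $\ln\mathcal W(x)$ are given by single integrals. For a conductor of any length $L$, we show that $\langle\ln\mathcal W(x)\rangle$ is nondecreasing in $L$ and that the mean and variance stay within $x$- and $L$-independent distances of $-2x/\xi$ and $4x/\xi$, where $\xi$ is the localization length. In the localized regime, every cumulant equals its semi-infinite value minus a function of $L-x$ confined to the exit, with an error that is exponentially small uniformly in $x$.

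## I. INTRODUCTION

The statistics of the conductance of a quasi-one-dimensional (q1D) disordered wire are well described by the DMPK equation [1–3]. Less is known about the wave *inside* the sample, although its intensity can be measured in microwave waveguides [4].

For one channel, $N=1$, the problem is well understood. Cheng et al. [4] showed that $\langle\ln\mathcal W(x)\rangle=-x/\ell$ for every sample length, $\ell$ being the mean free path, and they computed the variance. In a wire open at one end, the smoothed local density of states is log-normal [5]. Schomerus et al. [6] found that the unsmoothed density has instead a power law at small values, and asked whether this distinction survives for $N>1$.

For thick wires, the $\sigma$ model gives the log-normal behavior of the local density of states at a point, including the semi-infinite geometry [7]. It has also been applied to the average intensity profile [8]. Recent exact results at finite $N$ concern the density of states, the Lyapunov spectrum and the transmission eigenvalues [9–11].

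The closest work is that of Mello and Yépez [12], who formulated the multichannel problem for $\ln\mathcal W(x)$. They obtained its average in the ballistic regime. Beyond that regime their analytical results refer to the two ends of the sample. In particular, in the localized regime they evaluated the entrance value for two equivalent channels by a numerical integration, and gave the leading term at the exit. They left open the profiles of the mean and of the variance for $N>1$.

In this paper we obtain the whole distribution of $\mathcal W(x)$ in a semi-infinite conductor, at every depth and for every $N$. The density factorizes into a matrix built from a circular ensemble and a Brownian motion on positive matrices, and both factors have explicit spherical transforms. We then control the effect of a finite length.

Two remarks delimit these results.

i) Everything is derived within the DMPK model, as in Ref. [12]. No simulations are reported.

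ii) Our closed formulas cover a localized sample except for a layer of width of order $\xi$ next to the exit. That layer is reduced to a function of one variable for each cumulant, which we evaluate only at its end points. For open samples with $L\lesssim\xi$ we obtain bounds.

The geometrical tools are not new. We use the symmetric-space view of the DMPK equation [13,14], horospherical coordinates, which have been applied to localization in Ref. [15], and Brownian motion on positive matrices [16]. For $N=1$, our factorization is that of Ref. [6].

Section II defines the problem. Section III solves it for the semi-infinite conductor, and Sec. IV treats finite lengths. Section V compares with earlier results, and Sec. VI contains the conclusions. The longer proofs are in the appendices.

## II. THE INTENSITY INSIDE A CONDUCTOR WITH $N$ OPEN CHANNELS

As in Ref. [12], the $N$ channels on the left are fed with equal fluxes and random phases. We cut the sample at $x$. The left segment has transmission matrix $t_1$, and reflection matrix $r_1$ for waves arriving from the right. The right segment has reflection matrix $r_2$.

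The right-moving amplitudes at $x$ are obtained from the incident ones by the matrix $(1-r_1r_2)^{-1}t_1$. The left-moving ones follow by a further factor $r_2$. Since $t_1t_1^\dagger=1-r_1r_1^\dagger$, all densities are determined by the *intensity matrix*

$$
\mathcal I=G\,(1-r_1r_1^\dagger)\,G^\dagger,\qquad G=G(r_1,r_2)=(1+r_2)(1-r_1r_2)^{-1}. \tag{2.1}
$$

The density integrated over the cross section, and the density at a point, are

$$
\mathcal W(x)=\mathrm{Tr}(K\mathcal I),\qquad w(x,y)=\chi^T\mathcal I\chi . \tag{2.2}
$$

Here $K=\mathrm{diag}(\tilde k/k_n)$, the $k_n$ are the longitudinal wave numbers, and $\tilde k$ is fixed by $\mathrm{Tr}K=N$. The real vector $\chi$ has components $K_{nn}^{1/2}\chi_n(y)$, with $\chi_n$ the transverse modes. This $\mathcal W(x)$ is the quantity in Eq. (2.9a) of Ref. [12]. The equivalent-channel (EC) approximation is $K=1$.

In the DMPK model,

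$$
r_1=u\sqrt{1-\mathcal T}\,u^T,\qquad r_2=v^T\sqrt{1-\mathcal T'}\,v , \tag{2.3}
$$

where $u,v,\mathcal T,\mathcal T'$ are independent and $u,v$ have the invariant measure of $U(N)$. The propagation phases $e^{\pm ik_nx}$ have been absorbed in $u$ and $v$. The diagonal matrices $\mathcal T$ and $\mathcal T'$ contain the transmission eigenvalues $T_1\ge\dots\ge T_N$ and $T'_1\ge\dots\ge T'_N$ of the two segments, whose scaled lengths are

$$
\tau=x/\xi,\qquad \sigma=(L-x)/\xi,\qquad \xi=(N+1)\ell . \tag{2.4}
$$

With $T_a=1/(1+\lambda_a)$, their distribution obeys

$$
\partial_\tau P=2\sum_a\partial_{\lambda_a}\!\left[\lambda_a(1+\lambda_a)\,\mathcal J\,\partial_{\lambda_a}\frac{P}{\mathcal J}\right],\qquad \mathcal J=\prod_{a<b}|\lambda_a-\lambda_b| , \tag{2.5}
$$

with $\lambda_a=0$ at zero length.

We denote the $k$th cumulant by $\kappa_k$. In an error term $O(e^{-c\tau})$, the rate $c>0$ depends only on the order of the cumulant or moment. The implied constant may also depend on $N$ and $K$, but never on $x$ or $L$.

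## III. THE SEMI-INFINITE CONDUCTOR

### A. Factorization of the intensity matrix

As $L\to\infty$, $r_2$ tends to $v^Tv$, a matrix of the circular orthogonal ensemble (COE). We mark the limiting quantities with a subscript $\infty$. The results of this section also hold exactly for a finite sample closed at its far end, whenever $r_2$ belongs to the COE.

Set $\rho=vr_1v^T$. By isotropy, $\rho$ is distributed as $r_1$ and is *independent of* $v$. Since $1-r_1v^Tv=v^\dagger(1-\rho)v$, we have

$$
G=Q^T(1-\rho)^{-1}v,\qquad Q=v+v^* . \tag{3.1}
$$

Substitution in Eq. (2.1) gives

$$
\mathcal I_\infty=Q^TYQ,\qquad 
Y=(1-\rho)^{-1}(1-\rho\rho^\dagger)(1-\rho^\dagger)^{-1}=\mathrm{Re}\,\frac{1+\rho}{1-\rho}. \tag{3.2}
$$

The last equality uses $\rho^T=\rho$. The matrices $Q$ and $Y$ are real and independent, and only $Y$ depends on $x$. For real orthogonal $O,O'$, their distributions are invariant under $Y\to OYO^T$, $Q\to OQO'$ and $Q\to Q^T$.

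For a positive matrix $X$, let $\Delta_j(X)$ be its upper-left $j\times j$ minor, and let $d_j=\Delta_j/\Delta_{j-1}$ with $\Delta_0=1$. For $z\in\mathbb C^N$ define

$$
p_z(X)=\prod_{j=1}^Nd_j(X)^{z_j},\qquad \varphi_z(X)=\big\langle p_z(OXO^T)\big\rangle_O,\qquad |z|=\sum_jz_j . \tag{3.3}
$$

The $\varphi_z$ are the spherical functions of positive matrices, and $\varphi_z(1)=1$. We show in App. A that

$$
\ln d_j(Y)=2B_j(\tau)-2j\tau , \tag{3.4}
$$

with independent standard Brownian motions $B_j$.

Now write $Q^T=gO$, with $g$ lower triangular. Then $d_j(\mathcal I_\infty)=g_{jj}^2\,d_j(OYO^T)$ and $gg^T=Q^TQ$. Therefore $\langle p_z(\mathcal I_\infty)\rangle=\langle p_z(Q^TQ)\rangle\langle p_z(Y)\rangle$. The first factor is evaluated in App. B, and the second follows from Eq. (3.4). We obtain

$$
\boxed{\;\mathcal M_\tau(z)\equiv\langle p_z(\mathcal I_\infty)\rangle=4^{|z|}\,\frac{D(\mu)}{D(\mu^0)}\,\exp\Big[2\tau\sum_{j=1}^Nz_j(z_j-j)\Big]\;} \tag{3.5}
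$$

where $\mu^0_j=(N+1-j)/2$, $\mu=z+\mu^0$, and

$$
D(\mu)=\prod_j\frac{\Gamma(\mu_j)}{\Gamma(\mu_j+\frac12)}\prod_{i<j}\frac{\Gamma(\mu_i+\mu_j)}{\Gamma(\mu_i+\mu_j+\frac12)} . \tag{3.6}
$$

Equation (3.5) holds when all $\mathrm{Re}\,\mu_j>0$.

### B. The density at a point

By orthogonal invariance, $w_\infty/\chi^T\chi$ is distributed as $(\mathcal I_\infty)_{11}$. For $z=(q,0,\dots,0)$, the product (3.6) telescopes:

$$
\mathcal M_\tau(q,0,\dots,0)=4^q\,\frac{\Gamma(\frac N2+q)\,\Gamma(N)}{\Gamma(\frac N2)\,\Gamma(N+q)}\;e^{2\tau q(q-1)} . \tag{3.7}
$$

Thus $w_\infty/\chi^T\chi$ is distributed as $4\mathsf b\,e^{2B(\tau)-2\tau}$, where $\mathsf b$ is an independent $\mathrm{Beta}(\frac N2,\frac N2)$ variable. With $\psi$ the digamma function,

$$
\Big\langle\ln\frac{w_\infty}{\chi^T\chi}\Big\rangle=-\frac{2x}{\xi}+\ln4+\psi(\tfrac N2)-\psi(N),\qquad
\mathrm{var}\ln w_\infty=\frac{4x}{\xi}+\psi'(\tfrac N2)-\psi'(N). \tag{3.8}
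$$

Both are exactly linear in $x$. Equation (3.7) interpolates between the one-channel result [6] and the log-normal behavior of thick wires [7].

In this geometry $w_\infty$ is proportional to the local density of states. The probability that $w_\infty<\epsilon$ behaves as $\epsilon^{N/2}$ for small $\epsilon$. Smoothing over the wavelength removes the interference between counter-propagating waves and replaces $\mathcal W_\infty$ by

$$
\widetilde{\mathcal W}=\mathrm{Tr}\,K\,(v^\dagger Yv+v^TYv^*)\;\ge\;2K_{\min}Y_{11}, \tag{3.9}
$$

where $K_{\min}$ is the smallest diagonal entry of $K$. By Eq. (3.4), small values of $\widetilde{\mathcal W}$ are suppressed at least log-normally. The distinction found in Ref. [6] therefore persists for every $N$.

### C. The distribution of $\mathcal W(x)$

The trace in Eq. (2.2) is not one of the functions $p_z$, but its exponential can be expanded in spherical functions. Appendix C gives our main result: for all $N$, $x\ge0$ and $p>0$,

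$$
\boxed{\;\big\langle e^{-p\mathcal W_\infty(x)}\big\rangle=A_N\!\int_{\mathbb R^N}\!d^N\nu\prod_{i<j}(\nu_i-\nu_j)\tanh\pi(\nu_i-\nu_j)\prod_j\Gamma(\tfrac14-i\nu_j)\;p^{|z|}\varphi_z(K)\,\mathcal M_\tau(z)\;} \tag{3.10}
$$

Here

$$
z_j=i\nu_j+\frac{2j-2N-1}{4},\qquad A_N^{-1}=N!\,(2\sqrt\pi)^N\prod_{j=1}^N\Gamma(j/2), \tag{3.11}
$$

so that $\mu_j=\frac14+i\nu_j$. The integral converges absolutely, also at $x=0$. In the EC approximation $\varphi_z(K)=1$, and the integrand contains only gamma functions and elementary functions.

The mean, variance and higher cumulants of $\ln\mathcal W_\infty(x)$ follow by expanding

$$
\Gamma(1-q)\,\langle\mathcal W_\infty^q\rangle=-\int_0^\infty dp\;p^{-q}\,\partial_p\big\langle e^{-p\mathcal W_\infty}\big\rangle \tag{3.12}
$$

about $q=0$.

### D. Deep inside the conductor

For $x\gg\xi$, one eigenvalue dominates the intensity matrix. Let $n$ be a uniformly distributed real unit vector, and define

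$$
\Phi_N(q)=4^q\,\frac{\sqrt\pi\;\Gamma(N)\,\Gamma(\frac N2+q)^2}{\Gamma(\frac N2)^2\,\Gamma(N+q)\,\Gamma(\frac12+q)} . \tag{3.13}
$$

We prove in App. D that, for every $k\ge1$,

$$
\kappa_k[\ln\mathcal W_\infty]=\partial_q^k\big[2\tau q(q-1)+\ln\Phi_N(q)\big]_{q=0}+\kappa_k[\ln n^TKn]+O(e^{-c\tau}). \tag{3.14}
$$

For equivalent channels, this gives

$$
\langle\ln\mathcal W_\infty\rangle=-\frac{2x}\xi+a_N+O(e^{-c\tau}),\qquad a_N=2\psi(\tfrac N2)-\psi(N)+\gamma_E+4\ln2, \tag{3.15a}
$$

$$
\mathrm{var}\ln\mathcal W_\infty=\frac{4x}\xi+a_N'+O(e^{-c\tau}),\qquad a'_N=2\psi'(\tfrac N2)-\psi'(N)-\frac{\pi^2}2, \tag{3.15b}
$$

where $\gamma_E$ is Euler's constant. One has $a_1=0$, $a_2=4\ln2-1$, and $a_N=\ln(4N)+\gamma_E+O(1/N)$. All higher cumulants tend to constants.

### E. Two open channels

For $N=2$ and $K=1$, Eq. (3.10) reduces to one integral (App. C). For $-\frac12<q<\frac32$,

$$
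\langle\mathcal W_\infty^q\rangle=\Phi_2(q)\,e^{2\tau q(q-1)}-q\,J(q), \tag{3.16}
$$

$$
J(q)=\frac{4^q\,\Gamma(q+\frac32)}{4\pi\,\Gamma(1-q)\,\Gamma(q+2)}\int_0^\infty\!d\nu\,\nu\tanh(\pi\nu)\,e^{\tau(q^2-3q-\nu^2-1/4)}
\left|\frac{\Gamma(\frac{i\nu-q}2-\frac14)\,\Gamma(\frac{i\nu+q}2+\frac34)}{\Gamma(\frac{i\nu+q}2+\frac54)}\right|^2 . \tag{3.17}
$$

The mean profile at every depth is therefore

$$
\Big\langle\ln\frac{\mathcal W_\infty}2\Big\rangle=-2\tau+3\ln2-1-\frac1{2\sqrt\pi}\int_0^\infty\!d\nu\,\frac{\nu\tanh\pi\nu}{\nu^2+\frac14}\,\frac{|\Gamma(\frac34+\frac{i\nu}2)|^4}{|\Gamma(\frac54+\frac{i\nu}2)|^2}\,e^{-(\nu^2+1/4)\tau}, \tag{3.18}
$$

and the variance is

$$
\mathrm{var}\ln\mathcal W_\infty=4\tau+1-\frac{\pi^2}3-2J'(0)+2(a_2-2\tau)J(0)-J(0)^2 . \tag{3.19}
$$

Unlike the one-channel profile, Eq. (3.18) is curved. It approaches its asymptote from below.

### F. A large number of open channels

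For $K=1$, Eq. (3.9) becomes $\widetilde{\mathcal W}=2\,\mathrm{Tr}Y$. In the eigenbasis of $Y$, the ratio $\mathcal W_\infty/\widetilde{\mathcal W}$ is a weighted mean of the numbers $(QQ^T)_{aa}/2$. Each of these is distributed as $2\mathsf b$, which has mean one. Concavity of the logarithm gives, for all $x$,

$$
\ln2+\psi(\tfrac N2)-\psi(N)\le\langle\ln\mathcal W_\infty\rangle-\langle\ln\widetilde{\mathcal W}\rangle\le0 . \tag{3.20}
$$

The left side is $-1/(2N)+O(N^{-2})$, so for large $N$ the mean profile is determined by $\mathrm{Tr}Y$.

The Laplace transform of $\mathrm{Tr}Y$ is Eq. (3.10) with only the exponential factor of $\mathcal M_\tau$ retained. For even $N$, Schur's identity states that $\prod_{i<j}\tanh\pi(\nu_i-\nu_j)=\mathrm{Pf}[\tanh\pi(\nu_i-\nu_j)]$. Expanding the Vandermonde determinant and integrating term by term [17], we find

$$
\big\langle e^{-p\,\mathrm{Tr}Y}\big\rangle=N!\,A_N\,e^{-\tau N(N+1)(2N+1)/12}\;
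\mathrm{Pf}\Big[\iint\! d\nu\,d\nu'\,\nu^{N-k}\nu'^{N-l}\tanh\pi(\nu-\nu')\,\omega(\nu)\omega(\nu')\Big]_{k,l=1}^N , \tag{3.21}
$$

where $\omega(\nu)=\Gamma(\frac14-i\nu)\,p^{i\nu-N/4}\exp\{2\tau[i\nu-(2N+1)/4]^2\}$. Only double integrals remain, however large $N$ is.

## IV. THE CONDUCTOR OF FINITE LENGTH

### A. Bounds valid in all regimes

Lengthen the sample by attaching on the right an independent segment with reflection matrix $s$. The distribution of $s$ is invariant under $s\to e^{i\theta}s$.

Replace $s$ by $\alpha s$, with $|\alpha|\le1$. The new $r_2$, and hence $G$, is holomorphic in $\alpha$. Thus $\mathcal W(x)$ is a sum of squared moduli of holomorphic functions, and its logarithm is subharmonic. Its average over $|\alpha|=1$ is at least its value at $\alpha=0$, which describes the original sample. Consequently,

$$
\langle\ln\mathcal W(x)\rangle\ \text{is a nondecreasing function of }L\ge x . \tag{4.1}
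$$

For $N=1$ the logarithm is harmonic, which explains the $L$ independence found in Ref. [4].

At $L=x$ we have $r_2=0$, so $\mathcal W\ge K_{\min}T_1$. Integrate Eq. (2.5) by parts in the sector $0<\lambda_1<\dots<\lambda_N$, on whose boundary $\lambda_1\mathcal J$ vanishes. This gives

$$
\partial_\tau\langle\ln T_1\rangle=-2+2\sum_{b>1}\Big\langle\frac{\lambda_1}{\lambda_b-\lambda_1}\Big\rangle\ge-2 . \tag{4.2}
$$

At the other extreme, $\langle\ln\mathcal W\rangle\to\langle\ln\mathcal W_\infty\rangle$ as $L\to\infty$ by Eq. (E1), and $\langle\ln\mathcal W_\infty\rangle\le-2\tau+a_N$ by Eq. (D3). Therefore, for all $N$ and all $0\le x\le L$,

$$
\boxed{\;\ln K_{\min}\le\langle\ln\mathcal W(x)\rangle+\frac{2x}{\xi}\le a_N\;} \tag{4.3}
$$

For equivalent channels the lower limit is zero. The upper limit is then optimal, since it is approached deep inside a long sample.

### B. The localized regime

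For $x\gg\xi$, the left segment transmits through essentially one eigenchannel, a regime studied in Ref. [18]. The intensity is then $T_1$ times an independent factor $e^{\zeta_\sigma}$, where

$$
\zeta_\sigma=\ln\big\|K^{1/2}G(uu^T,r_2)\,u_1\big\|^2 \tag{4.4}
$$

and $u_1$ is the first column of $u$. The distribution of $\zeta_\sigma$ depends on $x$ and $L$ only through the distance $\sigma$ to the exit. Define

$$
h_k(\sigma)=\kappa_k[\zeta_\infty]-\kappa_k[\zeta_\sigma].
$$

We prove in App. E that, uniformly in $0\le x\le L$,

$$
\boxed{\;\kappa_k[\ln\mathcal W(x)]=\kappa_k[\ln\mathcal W_\infty(x)]-h_k(\sigma)+O(e^{-cL/\xi}),\qquad h_k(\sigma)=O(e^{-c\sigma})\;} \tag{4.5}
$$

The formulas of Sec. III thus describe a localized sample everywhere outside the exit layer. Equations (3.14) and (4.5) also show that, in all regimes,

$$
\mathrm{var}\ln\mathcal W(x)=4x/\xi+O(1), \tag{4.6}
$$

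with a remainder bounded independently of $x$ and $L$. By Eq. (4.1), $h_1(\sigma)$ decreases monotonically to zero.

For $K=1$ we have $\zeta_0=0$, so that $h_k(0)=\kappa_k[\zeta_\infty]$. These cumulants are generated by (App. E)

$$
\langle e^{q\zeta_\infty}\rangle=\frac{\Gamma(\frac N2+q)\Gamma(N)}{\Gamma(\frac N2)\Gamma(N+q)}\cdot\frac{\Gamma(\frac12-q)\Gamma(\frac32-q)\Gamma(1+\frac N2)}{\Gamma(\frac12)\Gamma(\frac32)\Gamma(1-q)\Gamma(1+\frac N2-q)},\qquad |q|<\tfrac12 . \tag{4.7}
$$

Up to exponentially small terms, it follows that

$$
\langle\ln\mathcal W(L)\rangle=-\frac{2L}\xi+2-\frac2N,\qquad
\mathrm{var}\ln\mathcal W(L)=\frac{4L}\xi+2\psi'(\tfrac N2)+4-\frac4{N^2}-\frac{4\pi^2}3 . \tag{4.8}
$$

Here $\mathcal W(L)$ is the conductance, whose asymptotic distribution is studied in Ref. [14]. We record these values because they fix the size of the exit layer: across it, $\langle\ln\mathcal W\rangle+2x/\xi$ falls from $a_N$ to $2-2/N$.

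## V. COMPARISON WITH EARLIER RESULTS

For $N=1$ we have $\xi=2\ell$, and the bounds (4.3) coincide. They give $\langle\ln\mathcal W\rangle=-x/\ell$. Equation (3.8) gives the variance $2x/\ell+\pi^2/3$ for a long sample. The mean profile and the entrance variance $\pi^2/3$ agree with Ref. [4].

For $N=2$, $K=1$ and $x=0$, we have $\mathcal W_\infty/2=2(1+\cos a\cos b)$. Here $a$ and $b$ are half the sum and half the difference of the two COE eigenphases. The angle $a$ is uniform, and $b$ has weight $|\sin b|$. Averaging the logarithm over $a$ gives $\ln(1+|\sin b|)$, so

$$
\Big\langle\ln\frac{\mathcal W_\infty(0)}2\Big\rangle=\int_0^{\pi/2}\sin b\,\ln(1+\sin b)\,db=\frac\pi2-1 . \tag{5.1}
$$

This is the value $0.570796$ obtained numerically in Ref. [12]. Equation (3.18) extends it to every depth.

The ballistic formula of Ref. [12] increases with $L$ at the rate $(N-1)(N+2)/[N(N+1)\ell]$, in accordance with Eq. (4.1). The exit formula of that work omits the constant $2-2/N$ in Eq. (4.8), which should be included when comparing the DMPK model with simulations. A constant cannot account for the difference in slope also reported there.

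## VI. SUMMARY AND CONCLUSIONS

We obtained the exact distribution of the electron density in a semi-infinite q1D conductor, Eq. (3.10), for any number of channels, any depth and arbitrary channel velocities. At a single point, the density is the product of a beta variable and a log-normal one. For the density integrated over the cross section, we found all the cumulants of the logarithm deep in the sample, and single-integral formulas at every depth for two channels.

For finite samples, the one-channel law $-x/\ell$ is replaced by the monotonicity (4.1) and the bounds (4.3). In the localized regime, Eq. (4.5) gives the profiles of the mean and the variance left open in Ref. [12], in closed form outside the exit layer.

We have not found a closed form for $h_k(\sigma)$ at $0<\sigma<\infty$, nor for the distribution in a sample with $L\sim\xi$ open at both ends. In those cases $r_2$ is not unitary, and the factorization (3.2) does not apply.

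## APPENDIX A: THE DISTRIBUTION OF $Y$

The DMPK ensemble is generated by adding independent isotropic thin slices [2,3]. A slice of scaled length $d\tau$ has a symmetric reflection matrix $d\beta$ with

$$
\langle d\beta_{ij}\,d\beta^*_{kl}\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,d\tau .
$$

This corresponds to the reflectance $N\,dx/\ell$. Averages of products of entries of $d\beta$ without complex conjugates vanish.

We add the slices on the *left* of the first segment. If $\bar r_1$ is the reflection matrix of the segment from that side, then $r_1$ changes by $t_1\,d\beta\,(1-\bar r_1d\beta)^{-1}t_1^T$. This expression is holomorphic in $d\beta$, so there is no drift. In the Itô sense, $dr_1=t_1\,d\beta\,t_1^T$.

Since $\rho$ is distributed as $r_1$, we may take $Y=\mathrm{Re}\,Z$ with $Z=(1+r_1)(1-r_1)^{-1}$. The map $r_1\to Z$ is also holomorphic, and therefore

$$
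dZ=2h\,d\beta\,h^T,\qquad h=(1-r_1)^{-1}t_1,\qquad hh^\dagger=Y . \tag{A1}
$$

Let $Y=gg^T$, with $g$ real and lower triangular. Then $h=gU$ with $U$ unitary, and $U\,d\beta\,U^T$ has the same distribution as $d\beta$. Taking the real part of Eq. (A1),

$$
dY=2g\,dE\,g^T,\qquad \langle dE_{ij}\,dE_{kl}\rangle=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,d\tau,\qquad Y(0)=1 . \tag{A2}
$$

Because $g$ is triangular, the upper-left $j\times j$ block of $Y$ obeys the same equation with the corresponding blocks $g_{(j)}$ and $dE_{(j)}$. Itô's formula gives

$$
d\ln\Delta_j=2\,\mathrm{Tr}\,dE_{(j)}-2\,\mathrm{Tr}\,dE_{(j)}^2=2\sum_{i\le j}dE_{ii}-j(j+1)\,d\tau . \tag{A3}
$$

Subtracting the equation for $j-1$ proves Eq. (3.4), with $B_j=E_{jj}$.

## APPENDIX B: THE AVERAGE OVER THE CIRCULAR ENSEMBLE

Write $v^Tv=(1+iH)(1-iH)^{-1}$. The COE corresponds to a real symmetric $H$ with density proportional to $\det(1+H^2)^{-(N+1)/2}$ [19]. Moreover,

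$$
Q^TQ=2+v^Tv+(v^Tv)^\dagger=4(1+H^2)^{-1}. \tag{B1}
$$

We use the Gindikin-Karpelevich formula [20], in the following special case. For $\mathrm{Re}\,m_j>0$,

$$
\int dH\,\prod_{j=1}^Nd_j(1+H^2)^{-m_j-(N+1-j)/2}=\mathrm{const}\times D(m). \tag{B2}
$$

This is the formula for the subgroup $\left(\begin{smallmatrix}1&0\\H&1\end{smallmatrix}\right)$ of $Sp(2N,\mathbb R)$. The Iwasawa coordinates of this matrix are $d_j(1+H^2)^{1/2}$, and half the sum of the positive roots has components $N+1-j$. With spectral parameter $2m$, each root $2e_j$ contributes $\Gamma(m_j)/\Gamma(m_j+\frac12)$. Each root $e_i+e_j$ contributes the same ratio at $m_i+m_j$.

If $\Pi$ reverses the order of the basis, then $d_j(X^{-1})=1/d_{N+1-j}(\Pi X\Pi)$. The measure of $H$ is invariant under this reversal. The average of $p_z((1+H^2)^{-1})$ is therefore proportional to Eq. (B2) with $m_{N+1-j}=z_j+(N+1-j)/2=\mu_j$. Since $D$ is symmetric, normalization at $z=0$ gives

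$$
\langle p_z(Q^TQ)\rangle=4^{|z|}D(\mu)/D(\mu^0). \tag{B3}
$$

## APPENDIX C: DERIVATION OF EQS. (3.10) AND (3.16)

Let $dm(X)=(\det X)^{-(N+1)/2}\prod_{i\le j}dX_{ij}$ and $\hat z_j=i\nu_j+(2j-N-1)/4$. For a continuous, square-integrable, orthogonally invariant $f$ with integrable spherical transform, the inversion formula is [21]

$$
f(X)=\frac{A_N}{\pi^{N(N-1)/4}}\int d^N\nu\,\hat f(\nu)\,\varphi_{\hat z}(X)\prod_{i<j}(\nu_i-\nu_j)\tanh\pi(\nu_i-\nu_j),\qquad \hat f(\nu)=\int f\,p_{\hat z}^*\,dm . \tag{C1}
$$

In the variables $X=gg^T$, with $g$ triangular, one finds

$$
\int e^{-\mathrm{Tr}X}p_z(X)\,dm=\pi^{N(N-1)/4}\prod_j\Gamma\big(z_j-\tfrac{j-1}2\big),\qquad \mathrm{Re}\,z_j>\tfrac{j-1}{2}. \tag{C2}
$$

Choose $f=(\det X)^{N/4}e^{-\mathrm{Tr}X}$. By Eq. (C2), it is square integrable and $\hat f=\pi^{N(N-1)/4}\prod_j\Gamma(\frac14-i\nu_j)$. Dividing Eq. (C1) by $(\det X)^{N/4}$ replaces $\hat z$ by the $z$ of Eq. (3.11).

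Now set $X=pK^{1/2}\mathcal I_\infty K^{1/2}$. The spherical functions satisfy $\langle\varphi_z(gOXO^Tg^T)\rangle_O=\varphi_z(gg^T)\varphi_z(X)$, and $\mathcal I_\infty$ is orthogonally invariant. Hence

$$
\big\langle\varphi_z(pK^{1/2}\mathcal I_\infty K^{1/2})\big\rangle=p^{|z|}\varphi_z(K)\,\mathcal M_\tau(z). \tag{C3}
$$

We have $|\varphi_z|\le\varphi_{\mathrm{Re}\,z}$, whose average is finite because $\mathrm{Re}\,\mu_j=\frac14>0$. The gamma functions decay exponentially in $\nu$. The average and the integral may thus be interchanged, which proves Eq. (3.10).

For $N=2$ and $K=1$, the integral over $\nu_1+\nu_2$ is an inverse Mellin transform in $p$. The common real part of the $\mu_j$ may be moved anywhere in $(0,\frac12)$. For $-\frac32<\mathrm{Re}\,q<-\frac12$, we therefore obtain

$$
\langle\mathcal W_\infty^q\rangle=\frac1{8\sqrt\pi\,\Gamma(-q)}\int_{-\infty}^\infty\! d\nu\,\nu\tanh(\pi\nu)\,\Gamma(\tfrac12-\mu_1)\Gamma(\tfrac12-\mu_2)\,\mathcal M_\tau(z),\qquad \mu_{1,2}=\frac{q\pm i\nu}2+\frac34 . \tag{C4}
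$$

When $q$ is continued past $\mathrm{Re}\,q=-\frac12$, the poles at $i\nu=\pm(q+\frac12)$ cross the contour. Their residues add up to

$$
\frac{\sqrt\pi\,\Gamma(1+q)}{\Gamma(\frac12+q)}\,\mathcal M_\tau(q,0)=\Phi_2(q)\,e^{2\tau q(q-1)} .
$$

No other pole crosses before $\mathrm{Re}\,q=\frac32$. Inserting Eq. (3.5) in the remaining integral gives $-qJ(q)$, which proves Eq. (3.16).

## APPENDIX D: THE LIMIT OF LARGE DEPTH

The matrix $X=Y^{1/2}QKQ^TY^{1/2}$ is orthogonally invariant and has the same eigenvalues as $K^{1/2}\mathcal I_\infty K^{1/2}$. By Eq. (C3),

$$
\langle p_z(X)\rangle=\varphi_z(K)\mathcal M_\tau(z),\qquad\text{and in particular}\qquad
\langle X_{11}^q\rangle=\langle(n^TKn)^q\rangle\,\mathcal M_\tau(q,0,\dots,0). \tag{D1}
$$

Let $f_1\ge\dots\ge f_N$ be the eigenvalues of $X$ divided by its trace $\mathcal W_\infty$. Then $X_{11}=\mathcal W_\infty\eta$, with $\eta=\sum_af_an_a^2$. Here $n$ is a uniform unit vector independent of the eigenvalues, and

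$$
\langle|n_1|^{2q}\rangle=\frac{\Gamma(\frac12+q)\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac N2+q)} . \tag{D2}
$$

By concavity, $\langle\ln\eta\rangle\ge\langle\ln n_1^2\rangle$ and $\langle\ln n^TKn\rangle\le0$. Equations (D1), (D2) and (3.7) then give

$$
\langle\ln\mathcal W_\infty\rangle\le\langle\ln X_{11}\rangle-\langle\ln n_1^2\rangle\le-2\tau+a_N . \tag{D3}
$$

For $N=1$, $\eta=n_1^2=1$ and Eq. (3.14) is immediate. Let $N\ge2$. The product of the two largest eigenvalues of $X$ is at most the sum of its principal $2\times2$ minors. The largest eigenvalue is at least each $X_{ii}$. Therefore

$$
\frac{f_2}{f_1}\le\sum_{i<j}\frac{X_{ii}X_{jj}-X_{ij}^2}{X_{ii}^2}.
$$

Each term is distributed as $d_2(X)/d_1(X)$. Taking $z=(-\frac14,\frac14,0,\dots,0)$ in Eq. (D1), we obtain

$$
\big\langle(f_2/f_1)^{1/4}\big\rangle=O(e^{-\tau/4}). \tag{D4}
$$

Set $\epsilon=1-f_1\le Nf_2/f_1$. Since $f_1n_1^2\le\eta\le n_1^2+\epsilon$ and $f_1\ge1/N$,

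$$
|\ln\eta-\ln n_1^2|\le\ln(1+\epsilon/n_1^2)+N\epsilon .
$$

For any $m\ge1$, $\ln^m(1+t)$ is bounded by a constant times $t^{1/4}$, and $\langle|n_1|^{-1/2}\rangle$ is finite. All moments of $|\ln X_{11}-\ln\mathcal W_\infty-\ln n_1^2|$ are thus $O(e^{-\tau/4})$.

By Eq. (D1), the moments of $\ln X_{11}$ grow at most polynomially in $\tau$. Cumulants are polynomials in the moments, so Hölder's inequality and the independence of $n_1$ and $\mathcal W_\infty$ give

$$
\kappa_k[\ln\mathcal W_\infty]=\kappa_k[\ln X_{11}]-\kappa_k[\ln n_1^2]+O(e^{-c\tau}).
$$

This is Eq. (3.14).

## APPENDIX E: THE EFFECT OF A FINITE LENGTH

### 1. Two estimates

We show that, for every $m\ge1$,

$$
\big\langle|\ln\mathcal W-\ln\mathcal W_\infty|^m\big\rangle+\big\langle|\zeta_\sigma-\zeta_\infty|^m\big\rangle=O(e^{-\sigma/32}), \tag{E1}
$$

$$
\big\langle|\ln\mathcal W-\ln T_1-\zeta_\sigma|^m\big\rangle=O(e^{-\tau/32}). \tag{E2}
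$$

The first holds uniformly in $\tau$, and the second uniformly in $\sigma\le\infty$. Below, $C$ denotes constants that depend only on $N$, $K$ and $m$.

Let $S$ be a contraction whose distribution is invariant under $S\to e^{i\theta}S$. For a unit vector $e$, the function $F(\alpha)=e^\dagger(1-\alpha S)^{-1}e$ is holomorphic in the unit disk, has positive real part, and satisfies $F(0)=1$. Since $|F|^{1/2}\le\sqrt2\,\mathrm{Re}\,F^{1/2}$, the circular averages of $|F|^{1/2}$ are at most $\sqrt2$. Polarization and Fatou's lemma give $\langle\|(1-S)^{-1}\|^{1/2}\rangle\le C$.

Let $\Omega\ge1$ be the largest of $1$, $\|(1+r_2)^{-1}\|$, $\|(1-r_1r_2)^{-1}\|$, and the same norms after either or both of the replacements $r_1\to uu^T$, $r_2\to v^Tv$. Each of these is of the form just considered, so $\langle\Omega^{1/2}\rangle\le C$.

For all these choices, $\|G\|$ and $\|G^{-1}\|$ are at most $2\Omega$. By the resolvent identity, a replacement that changes $r_1$ or $r_2$ by at most $\epsilon$ in norm changes $G$ by at most $3\Omega^2\epsilon$. For any nonzero positive semidefinite $R$, it therefore changes $\ln\mathrm{Tr}(KGRG^\dagger)$ by at most

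$$
2\ln(1+C\Omega^3\epsilon). \tag{E3}
$$

For the two replacements we may take $\epsilon=T_1$ and $\epsilon=T_1'$, respectively. From $1-\rho\rho^\dagger=(1-\rho)Y(1-\rho^\dagger)$ we have $T_1\le4\,\mathrm{Tr}Y$. Equation (3.4) then gives $\langle T_1^{1/4}\rangle=O(e^{-3\tau/8})$, and likewise $\langle T_1'^{1/4}\rangle=O(e^{-3\sigma/8})$.

Next, $\mathcal W=\sum_aT_a\|K^{1/2}Gu_a\|^2$, where the $u_a$ are the columns of $u$. Dropping the terms with $a\ge2$ changes $\ln\mathcal W$ by at most $\ln(1+C\Omega^4T_2/T_1)$. Equation (2.1), applied to $\mathcal I_\infty$, shows that $T_2/T_1\le C\Omega^4f_2/f_1$.

Every error is thus bounded by $2\ln(1+C\Omega^8\epsilon)$, where $\epsilon$ is $T_1$, $T_1'$ or $f_2/f_1$. The Cauchy-Schwarz and Jensen inequalities give

$$
\big\langle\ln^m(1+C\Omega^8\epsilon)\big\rangle\le C\big\langle(\Omega^8\epsilon)^{1/32}\big\rangle\le C\langle\Omega^{1/2}\rangle^{1/2}\langle\epsilon^{1/4}\rangle^{1/8}. \tag{E4}
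$$

Equation (E1) follows from the replacement $r_2\to v^Tv$. Equation (E2) follows by dropping the terms with $a\ge2$, using Eq. (D4), and then replacing $r_1$ by $uu^T$ in $G$.

### 2. Proof of Eq. (4.5)

Since $|\zeta_\sigma|\le C+2\ln\Omega$, the moments of $\zeta_\sigma$ are uniformly bounded. The moments of $\ln\mathcal W_\infty$ grow at most polynomially in $\tau$ by App. D. By Eqs. (E1) and (E2), so do those of $\ln\mathcal W$ and $\ln T_1$. Equation (E1) also gives $h_k(\sigma)=O(e^{-c\sigma})$.

Suppose first that $\tau\ge\sigma$. The variables $T_1$ and $\zeta_\sigma$ are independent, so Eq. (E2) gives

$$
\kappa_k[\ln\mathcal W]=\kappa_k[\ln T_1]+\kappa_k[\zeta_\sigma]+O(e^{-c\tau}).
$$

Subtracting the same relation at $\sigma=\infty$ proves Eq. (4.5), because $\tau\ge L/2\xi$.

If $\sigma>\tau$, Eq. (E1) shows that both $\kappa_k[\ln\mathcal W]-\kappa_k[\ln\mathcal W_\infty]$ and $h_k(\sigma)$ are $O(e^{-c\sigma})$. Since $\sigma>L/2\xi$, Eq. (4.5) follows again.

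### 3. Proof of Eq. (4.7)

Let $\tilde u=vu$, which is independent of $v$ and has the invariant measure. Equation (3.1) gives

$$
G(uu^T,v^Tv)\,u=Q^T(1-\tilde u\tilde u^T)^{-1}\tilde u=iQ^T\tilde Q^{-1},
$$

where $\tilde Q=2\,\mathrm{Im}\,\tilde u^T$ is an independent copy of $Q$.

For $K=1$, orthogonal invariance makes $e^{\zeta_\infty}$ a product of two independent variables, distributed as $d_1(Q^TQ)$ and as $[(Q^TQ)^{-1}]_{NN}=1/d_N(Q^TQ)$. Hence

$$
\langle e^{q\zeta_\infty}\rangle=\mathcal M_0(q,0,\dots,0)\,\mathcal M_0(0,\dots,0,-q).
$$

Both products telescope, giving Eq. (4.7).
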